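\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\HH{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hits}{\text{\rm{ hits }}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\bf Brownian motion with variable drift: short proofs of the 0-1 law
and of intersection equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a Brownian motion and $f$ a deterministic continuous function. Peres
and Sousi proved a 0-1 law for random set functions, which applies to the volume,
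the interior and the Hausdorff dimension of the image of $B+f$. They also proved
that $B+f$ is intersection equivalent to $B$ when $f$ is H\"older$(\frac12)$. We
give short self-contained proofs of both theorems in full. The 0-1 law follows from
a single inequality, and requires independence only between an initial and a final
time interval. Intersection equivalence follows from a first moment computation
that gives both bounds in all dimensions at once, with no use of capacity.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J65; Secondary 60F20, 60J45.
\end{abstract}

\section{Introduction}

Adding a function $f$ from the Cameron--Martin space to a Brownian motion $B$ does
not change its null events. For a rougher $f$ the two laws are singular, and each
almost sure property of $B+f$ needs its own argument. Peres and Sousi \cite{PS}
proved two general theorems in this setting, a 0-1 law and a comparison of hitting
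probabilities. This note gives simpler proofs of both.

In Section~\ref{sec:01} we prove their 0-1 law for random set functions
(Theorem~\ref{thm:general} below) and deduce the following statement, which contains
\cite[Theorem~1.1]{PS}. Throughout, $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{thm:drift}
Let $B$ be a standard Brownian motion in $\R^d$, let $f:[0,1]\to\R^d$ be
continuous, and let $A\subset[0,1]$ be closed.
\begin{description}
\item[(a)] The event that $(B+f)(A)$ has positive Lebesgue measure has probability
$0$ or $1$.
\item[(b)] The event that $(B+f)(A)$ has nonempty interior has probability $0$ or $1$.
\item[(c)] The image $(B+f)(A)$ and the graph $\{(t,B_t+f(t)):t\in A\}$ have
almost surely constant Hausdorff dimensions. Both constants are positive if $A=[0,1]$.
\end{description}
\end{theorem}

\begin{remark}
The proof in \cite{PS} counts the dyadic intervals on which the set function is
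positive. It uses a product estimate when the expected count is unbounded, and an
analysis of the set of limit points when it is bounded. Our proof has no cases
and no count. If the set function vanishes with probability $q$, we show that
it is nonzero and confined to an interval of length $2/n$ with probability at
least $q(1-q)$, for every $n$. The tool is the familiar first-entrance
decomposition used in the maximal inequalities of L\'evy and Ottaviani.

Part (c) also follows from the exact dimension formulas found later in \cite{PS2},
which rest on parabolic Frostman measures and energy estimates. Charmoy, Peres and
Sousi \cite{CPS} proved an analogue for Minkowski dimension. For the graph they
give a short argument from L\'evy's construction and Kolmogorov's 0-1 law. It uses
invariance under piecewise affine perturbations of the path, which the properties
of the image in Theorem~\ref{thm:drift} do not have.
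\end{remark}

For the second theorem we need some terminology.

\begin{definition}
Under $\P_x$ a process starts from $x$. A closed set $A\subset\R^d$ is
\textbf{nonpolar} for $X$ if $\P_x(X\hits A)>0$ for every $x$, and \textbf{polar}
otherwise. We write $X^\lambda$ for $X$ killed at an independent exponential time
of rate $\lambda$.
\end{definition}

In Section~\ref{sec:hit} we prove the next result, which contains
\cite[Theorem~1.5]{PS}. It holds whether or not a visit at time $0$ counts as a hit.

\begin{theorem}\label{thm:hit}
Let $B$ be a Brownian motion in $\R^d$, $d\ge2$, and let $f:\R_+\to\R^d$ satisfy
$|f(t)-f(s)|\le K|t-s|^{1/2}$ for all $s,t$.
\begin{description}
\item[(a)] There is $C=C(d,K)$ such that for all $x$ and all closed $A\subset\R^d$,
\[
C^{-1}\,\P_x(B\hits A)\le\P_x(B+f\hits A)\le C\,\P_x(B\hits A).
\]
In particular, $B$ and $B+f$ have the same polar sets.
\item[(b)] For $\lambda>0$ and a bounded open set $U$, there is $C=C(d,K,\lambda,U)$
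such that for all $x\in U$ and all closed $A\subset U$,
\[
C^{-1}\,\P_x(B^\lambda\hits A)\le\P_x((B+f)^\lambda\hits A)
\le C\,\P_x(B^\lambda\hits A).
\]
\item[(c)] If $d=2$ and the closed set $A$ is nonpolar for $B$, then
$\P_x(B+f\hits A)=1$ for all $x$.
\end{description}
\end{theorem}

\begin{remark}
Peres and Sousi compare Green kernels, and then adapt to $B+f$ the Martin capacity
estimate of Benjamini, Pemantle and Peres \cite{BPP}, whose lower bound is a second
moment argument. For (c) they prove neighborhood recurrence of $B+f$ by another
second moment argument, and then use the Poisson kernel. We keep their idea of
comparing Green kernels uniformly over all time shifts of $f$. The rest is replaced
by testing these kernels against one family of functions, taken from Kac's
approximation of the capacitary potential \cite{Kac}. Since this also gives (a)
in the plane, part (c) follows at once from L\'evy's 0-1 law.

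For time-homogeneous processes, the principle that comparable Green kernels lead to
the same potential theory appears in the work of Kanda \cite{Kanda}. Erraoui and
Hakiki \cite{EH} treat fractional Brownian motion with drift by covering and second
moment arguments, which give bounds in terms of Hausdorff measure and capacity.
\end{remark}

No result of \cite{PS} is used below. Besides the strong Markov property and
L\'evy's 0-1 law, we use two classical facts about Brownian motion without drift
\cite[Chapters 2 and 3]{MP}: for $d\ge2$ it almost surely misses any given point
other than its starting point, and for $d=2$ it almost surely hits any given disc.
We do not revisit the other results of \cite{PS}, such as those on Polish spaces,
double points and lower bounds for dimension.

\section{0-1 laws}\label{sec:01}

The following theorem contains \cite[Theorem~2.1]{PS}, where condition (1) is
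replaced by joint independence over every finite family of disjoint closed intervals.

\begin{theorem}\label{thm:general}
For each closed $C\subset[0,1]$, let $\Psi(C)$ be a $[0,\infty]$-valued random
variable on $(\Omega,\mathcal F,\P)$. Call $C$ \textbf{null} if $\Psi(C)=0$.
Assume the following.
\begin{enumerate}
\item[\rm(1)] If $0\le s<t\le1$, then $\Psi([0,s])$ and $\Psi([t,1])$ are independent.
\item[\rm(2)] Almost surely, all singletons are null.
\item[\rm(3)] If $C\subset C'$, then $\Psi(C)\le\Psi(C')$ almost surely.
\item[\rm(4)] Almost surely, every closed set that is a countable union of closed
null sets is null.
\end{enumerate}
Then $q=\P([0,1]\text{\rm{ is null}})$ is $0$ or $1$.
\end{theorem}

\begin{proof}[\textbf{Proof}]
After discarding an event of probability zero, (2) and (4) hold surely, and so
does (3) for intervals with rational endpoints. Given $n\ge1$, define
\[
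N_k=\bigl\{[0,\tfrac kn]\text{ is null}\bigr\}\quad(0\le k\le n),\qquad
M_k=\bigl\{[\tfrac{k+1}n,1]\text{ is null}\bigr\}\quad(1\le k<n),
\]
put $M_n=\Omega$, and let
\[
E_n=\bigcup_{k=1}^n\bigl((N_{k-1}\setminus N_k)\cap M_k\bigr).
\]
The events $N_k$ decrease from $N_0=\Omega$ to an event of probability $q$. In
particular the union is disjoint. The event $M_k$ has probability at least $q$.
It is independent of each of the nested events $N_k\subset N_{k-1}$, and hence of
their difference. Therefore
\begin{equation}\label{eq:key}
\P(E_n)\ge q\sum_{k=1}^n\P(N_{k-1}\setminus N_k)=q(1-q).
\end{equation}
On $E_n$ the interval $[0,1]$ is not null, yet the null intervals with rational
endpoints cover all of it except a set of diameter at most $2/n$. If infinitely
many $E_n$ occurred, these intervals would miss at most one point, and $[0,1]$ would
be null by (2) and (4), a contradiction. So only finitely many $E_n$ occur. Hence
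$\P(E_n)\to0$, and $q(1-q)=0$ by \eqref{eq:key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:drift}}]
Let $Y_t$ be either $B_t+f(t)$ or $(t,B_t+f(t))$. Fix one of three meanings for a
compact set to be \emph{small}: it has Lebesgue measure zero, it has empty
interior, or it has dimension at most a given $\alpha\ge0$. Put
\[
\Psi(C)=\1\bigl(Y(A\cap C)\text{ is not small}\bigr).
\]
This is a random variable.\footnote{In the Hausdorff metric on compact sets,
$Y(A\cap C)$ depends continuously on the path, Lebesgue measure and the Hausdorff
contents are upper semicontinuous, and containing a given closed ball is a closed
condition. So each notion of smallness is Borel.}
Singletons are small, and smallness passes to compact subsets and to compact
countable unions (by Baire's theorem in the case of empty interior). This gives
(2)--(4). Smallness is translation invariant, so $\Psi([t,1])$ depends only on
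$(B_u-B_t)_{u\ge t}$, which gives (1).

Theorem~\ref{thm:general} now yields (a) and (b). It also shows that
$\P(\dim Y(A)\le\alpha)\in\{0,1\}$ for every $\alpha\ge0$, so $\dim Y(A)$ is almost
surely constant. Finally, $Y([0,1])$ is almost surely a connected set with more
than one point, so its dimension is at least $1$.
\end{proof}

\begin{remark}
As in \cite{PS}, part (a) and the constancy in (c) extend to any c\`adl\`ag process
with independent increments. The set $Y(A\cap C)$ then differs from its compact
closure by a countable set, which affects neither measure nor dimension, and the
same proof applies.

Independence can also be weakened. If
$\P(M_k\mid N_{k-1}\setminus N_k)\ge c\,\P(M_k)$ for a fixed $c>0$ whenever the
left side is defined, then \eqref{eq:key} holds with $c\,q(1-q)$ on the right.
This recovers \cite[Corollary~2.3]{PS}.
\end{remark}

\section{Hitting probabilities}\label{sec:hit}

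Fix $d\ge2$ and $K$. Let $\HH$ be the set of $h:\R_+\to\R^d$ with $h(0)=0$ and
$|h(t)-h(s)|\le K|t-s|^{1/2}$ for all $s,t$. It contains $0$, and it is closed under
the shifts $h_s=h(s+\cdot)-h(s)$ and the scalings $\sqrt\lambda\,h(\cdot/\lambda)$.
Under $\P^h_x$, let $X_t=x+W_t+h(t)$, where $W$ is a Brownian motion from $0$.
By the strong Markov property, given the past at a finite stopping time $\tau$, the
process $X_{\tau+\cdot}$ has law $\P^{h_\tau}_{X_\tau}$. For closed $A$, put
$\tau_A=\inf\{t\ge0:X_t\in A\}$.

Let $p_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/2t}$. The Green kernel and Green operator of
$X$ killed at rate $1$ are
\begin{align*}
g^h(z)&=\int_0^\infty e^{-t}p_t(z-h(t))\,dt,\\
G^h\phi(x)&=\E^h_x\int_0^\infty e^{-t}\phi(X_t)\,dt=\int g^h(y-x)\phi(y)\,dy .
\end{align*}
We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ for some $C$ depending only on $d$,
$K$ and the parameter $R$ below. The first lemma is a form of
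\cite[Proposition~3.1]{PS}.

\begin{lemma}\label{lem:green}
Let $R>0$. Then $g^h(z)\asymp g^0(z)$ for all $h\in\HH$ and $|z|\le R$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Since $|h(t)|^2\le K^2t$, we have
$\frac12|z|^2-K^2t\le|z-h(t)|^2\le2|z|^2+2K^2t$. With $c=2^{d/2}e^{K^2}$ this gives
$c^{-1}p_{t/2}(z)\le p_t(z-h(t))\le c\,p_{2t}(z)$. Writing
$r_\lambda(z)=\int_0^\infty e^{-\lambda t}p_t(z)\,dt$ and integrating, we get
\[
c^{-1}r_2(z)\le g^h(z)\le c\,r_{1/2}(z).
\]
Splitting the integral at $t=1$ shows that $r_{1/2}\le e^{3/2}r_2+1$. Also $r_2$ is
positive and radially decreasing, so it is bounded away from zero on $|z|\le R$.
Thus $g^h\asymp r_2$ there for every $h\in\HH$, including $h=0$.
\end{proof}

The second lemma concerns only Brownian motion without drift. The functions in it
come from \cite{Kac}.

\begin{lemma}\label{lem:kac}
Let $F$ be the closed $\epsilon$-neighborhood of a nonempty compact set, where
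$\epsilon>0$. There are bounded Borel functions $\phi_k\ge0$, vanishing off $F$,
such that $G^0\phi_k$ increases on $\R^d$ to a function $v$ with
$\frac12\le v\le1$ on $F$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\zeta$ be an independent exponential time of rate $1$. Put
$T_t=\int_t^\zeta\1_F(X_s)\,ds$ for $t\le\zeta$, and
$\phi_k(y)=k\1_F(y)\,\E^0_y e^{-kT_0}$. By the Markov property of the killed
motion at time $t$,
\[
G^0\phi_k(y)=\E^0_y\int_0^\zeta\phi_k(X_t)\,dt
=\E^0_y\int_0^\zeta k\1_F(X_t)e^{-kT_t}\,dt=1-\E^0_ye^{-kT_0},
\]
because the last integrand is the derivative of $e^{-kT_t}$. As $k\to\infty$ this
increases to $v(y)=\P^0_y(T_0>0)$. Each $y\in F$ lies in the closure of an open ball
$D\subset F$. By path continuity, $v(y)\ge e^{-t}\P^0_y(X_t\in D)$ for all $t>0$.
By scaling, the right side tends to $\frac12$ or $1$ as $t\downarrow0$.
\end{proof}

All three parts of Theorem~\ref{thm:hit} come from the next estimate.

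\begin{proposition}\label{prop:main}
Let $R>0$. For all $h\in\HH$, $\lambda>0$, $x\in\R^d$ and compact $A$ with
$\sqrt\lambda\,\mathrm{diam}(A\cup\{x\})\le R$,
\[
\E^h_xe^{-\lambda\tau_A}\asymp\E^0_xe^{-\lambda\tau_A}.
\]
\end{proposition}

\begin{proof}[\textbf{Proof}]
We may assume that $A$ is nonempty and, by scaling, that $\lambda=1$. Let
$0<\epsilon\le1$, let $F$ be the closed $\epsilon$-neighborhood of $A$, and put
$\tau=\tau_F$. Take $\phi_k$ and $v$ from Lemma~\ref{lem:kac}. Since $F\cup\{x\}$ has
diameter at most $R+2$, Lemma~\ref{lem:green} shows that on this set
$G^{h_s}\phi_k\asymp G^0\phi_k$ for all $s\ge0$. Since $\phi_k(X_t)=0$ for $t<\tau$,
the strong Markov property gives
\[
G^0\phi_k(x)\asymp G^h\phi_k(x)
=\E^h_x\bigl[e^{-\tau}G^{h_\tau}\phi_k(X_\tau)\bigr]
\asymp\E^h_x\bigl[e^{-\tau}G^0\phi_k(X_\tau)\bigr],
\]
where the integrands are zero on $\{\tau=\infty\}$. Let $k\to\infty$. By monotone
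convergence, and since $\frac12\le v\le1$ on $F$,
\[
v(x)\asymp\E^h_x\bigl[e^{-\tau}v(X_\tau)\bigr]\asymp\E^h_xe^{-\tau}.
\]
The left side does not depend on $h$, so $\E^h_xe^{-\tau}\asymp\E^0_xe^{-\tau}$.
Finally let $\epsilon\downarrow0$. Then $\tau\uparrow\tau_A$ by path continuity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hit} (a) and (b)}]
Take $h=f-f(0)$. Suppose first that a visit at time $0$ counts as a hit, and that
$A$ is compact. Then $\E^h_xe^{-\lambda\tau_A}$ is the probability that $X^\lambda$
hits $A$. So (b) is Proposition~\ref{prop:main} with
$R=\sqrt\lambda\,\mathrm{diam}\,U$. For (a), take $R=1$ and let $\lambda\downarrow0$.
Both estimates pass to increasing unions of compact sets, and hence to closed sets.

Suppose now that only positive times count. By the case just proved, a process with
drift in $\HH$ almost surely misses any given point other than its starting point.
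For $s>0$ we have $X_s\ne x$ almost surely, so the Markov property at the times
$s=1/m$ shows that $X$ never returns to $x$. Thus hitting $A$ at a positive time is
almost surely the same as visiting $A\setminus\{x\}$, with or without killing.
This set is an increasing union of compact sets, so the first case applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hit} (c)}]
By assumption, $u(z)=\P_z(B\hits A)$ is positive everywhere. Hence, for $|y|\le1$,
\[
u(y)\ge\int p_1(z-y)u(z)\,dz\ge\frac1{2\pi}\int e^{-(|z|+1)^2/2}u(z)\,dz=:\delta>0.
\]
Planar Brownian motion hits the unit disc almost surely, so $u\ge\delta$ on all of
$\R^2$. Let $H$ be the event that $B+f$ hits $A$, and let $\mathcal F_n$ be the past
at time $n$. The Markov property and part (a), applied to the drift $f(n+\cdot)$, give
$\P_x(H\mid\mathcal F_n)\ge\delta/C$ for all $n$. By L\'evy's 0-1 law the left side
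converges almost surely to $\1_H$. Therefore $\P_x(H)=1$.
\end{proof}

\end{document}
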